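\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\rp}{\mathbb R_+}
\newcommand{\E}{\mathbb E}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\starn}{\mathcal S_0^n}
\newcommand{\cfn}{C(\sn)_+}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oV}{\operatorname{V}}
\newcommand{\oW}{\operatorname{W}}
\newcommand{\on}{\operatorname{O}(n)}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\uno}{\mathbf 1}

\title{Signed measure-valued valuations on star bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B45, 52A30, 28A33, 42B25}
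\keywords{Star bodies; signed measure-valued valuation; control measure; maximal inequality}

\begin{document}

\begin{abstract}
All weak$^*$ continuous valuations on star bodies in $\R^n$ with values in the signed measures on the unit sphere are classified. They are integrals of distribution-valued kernels that satisfy a weak $L_2$ maximal inequality, and both the order of the distributions and the inequality are optimal. The main step is an estimate by a control measure, whose best constant is shown to be $\pi$. A classification of the rotation equivariant valuations and a characterization of dual area measures follow, again without positivity.
\end{abstract}

\maketitle

\section{Introduction}

Two models for the classification of valuations on convex bodies are Hadwiger's characterization of intrinsic volumes \cite{Hadwiger} and Schneider's characterization of area measures \cite{Schneider}. Neither requires positivity: the values are arbitrary real numbers in the first case and signed measures in the second.

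In Lutwak's dual Brunn--Minkowski theory \cite{Lutwak}, convex bodies are replaced by the space $\starn$ of star bodies in $\R^n$, $n\ge2$, with the radial metric. A map $\oZ$ from $\starn$ to a vector space is a \emph{valuation} if
\[
\oZ(L\cup L')+\oZ(L\cap L')=\oZ(L)+\oZ(L')
\]
for all $L,L'\in\starn$. After the work of Klain \cite{Klain1,Klain2}, the continuous real-valued valuations on $\starn$ were determined by Tradacete and Villanueva \cite{TV1,TV2,Vi}. Recently, Ib\'a\~nez-Marcos, Ludwig, Tradacete, and Villanueva \cite[Theorem 1.1]{ILTV} proved that the weak$^*$ continuous valuations that vanish at $\{0\}$ and take values in the \emph{non-negative} measures on $\sn$ are the integrals of uniformly controlled, measure-valued kernels. Their control measure is built from positivity. As they point out, the signed case cannot be reduced to theirs, because a signed valuation need not be a difference of non-negative ones.

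In this paper we remove the positivity assumption. Let $M(\sn)$ be the space of signed Radon measures on $\sn$, let $H^{-\alpha}$ be the Sobolev space of order $-\alpha$ on $\sn$, and write $\rho_L$ for the radial function of $L$.

\begin{theorem}\label{t:main}
Let $\alpha>(n-1)/2$. A map $\oZ\colon\starn\to M(\sn)$ is a weak$^*$ continuous valuation with $\oZ(\{0\})=0$ if and only if there are a probability measure $\mu$ on $\sn$ and a $\mu$-strong Carath\'eodory, quadratically controlled map $U\colon\rp\times\sn\to H^{-\alpha}$ with $U(0,\cdot)=0$ such that
\begin{equation}\label{e:main}
\langle\oZ(L),g\rangle=\int_\sn\langle U(\rho_L(s),s),g\rangle\d\mu(s)
\end{equation}
for all $L\in\starn$ and $g\in C^\infty(\sn)$. Every such pair $(\mu,U)$ defines a valuation with values in $M(\sn)$, and $\oZ$ and $\mu$ determine $U(\cdot,s)$ for $\mu$-almost every $s$.
\end{theorem}

\noindent
Here, \emph{$\mu$-strong Carath\'eodory} means that $U(\lambda,\cdot)$ is Borel for every $\lambda$ and $U(\cdot,s)$ is norm continuous for $\mu$-almost every $s$. We set
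\[
U_R^*g(s)=\sup_{0\le\lambda\le R}|\langle U(\lambda,s),g\rangle|
\]
and call $U$ \emph{quadratically controlled} if for each $R>0$ there is $\zeta(R)<\infty$ with
\begin{equation}\label{e:quad}
\mu(\{U_R^*g>t\})\le\frac{\zeta(R)^2\|g\|_\infty^2}{t^2}
\qquad\text{for all } g\in C^\infty(\sn),\ t>0.
\end{equation}
We refer to $(\mu,U)$ as a \emph{representation} of $\oZ$. Corollary \ref{c:var} describes when $U$ can be chosen measure-valued and uniformly controlled, and it contains the representation of \cite{ILTV}.

The proof rests on the following inequality, in which $\|\cdot\|$ is the variation norm and $B^n$ the unit ball.

\begin{theorem}\label{t:pi}
Let $\oZ\colon\starn\to M(\sn)$ be a weak$^*$ continuous valuation, let $R>0$, and let $D_R$ be the diameter of $\{\oZ(L):L\subset RB^n\}$. Then $D_R<\infty$, and there is a probability measure $\mu_R$ on $\sn$ such that
\[
\|\oZ(L)-\oZ(L')\|^2\le\pi\,D_R^2\,\mu_R(\{\rho_L\ne\rho_{L'}\})
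\]
for all star bodies $L,L'\subset RB^n$. The constant $\pi$ is best possible for every $n$.
\end{theorem}

Theorem \ref{t:main} differs from the non-negative case in two respects: the kernel consists of distributions, and it is bounded only in weak $L_2$. Both changes are necessary to their full extent.

\begin{theorem}\label{t:sharp}
For each of the following properties there is a weak$^*$ continuous valuation $\oZ\colon\starn\to M(\sn)$ with $\oZ(\{0\})=0$ all of whose representations $(\mu,U)$ have that property.
\begin{enumerate}
\item[(a)] On a set of positive $\mu$-measure, $U(1,s)\notin H^{-(n-1)/2}$.
\item[(b)] On a set of positive $\mu$-measure, $U(1,s)$ is not continuous in the H\"older norm of $C^\beta(\sn)$ for any $0\le\beta<(n-1)/2$.
\item[(c)] With suprema taken over smooth $g$ with $\|g\|_\infty\le1$,
\[
\liminf_{t\to\infty}\,t^2\sup_g\mu(\{U_1^*g>t\})>0
\quad\text{and}\quad
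\sup_g\int_\sn(U_1^*g)^2\d\mu=\infty.
\]
\end{enumerate}
In \textup{(a)} and \textup{(b)}, the valuation can be taken rotation equivariant.
\end{theorem}

\noindent
\emph{Rotation equivariance} is the identity $\langle\oZ(\phi L),\phi g\rangle=\langle\oZ(L),g\rangle$ for $\phi\in\on$, where $\phi g=g\circ\phi^{-1}$.

For equivariant valuations, \eqref{e:quad} can be replaced by a purely qualitative condition. Let $\sigma$ be the invariant probability measure on $\sn$ and $P_k$ the orthogonal projection of $L_2(\sigma)$ onto the space $\cY_k$ of spherical harmonics of degree $k$.

\begin{theorem}\label{t:equi}
The weak$^*$ continuous, rotation equivariant valuations $\oZ\colon\starn\to M(\sn)$ with $\oZ(\{0\})=0$ correspond bijectively to the admissible sequences $(\theta_k)_{k\ge0}$ through
\[
\langle\oZ(L),Y\rangle=\int_\sn\theta_k(\rho_L(s))\,Y(s)\d\sigma(s),
\qquad L\in\starn,\ Y\in\cY_k.
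\]
\end{theorem}

\noindent
Here, a pointwise bounded sequence of continuous functions $\theta_k\colon\rp\to\R$ with $\theta_k(0)=0$ is \emph{admissible} if, for every $g\in C(\sn)$ and $R>0$, the function
\[
\sup_{\lambda\in\mathbb Q\cap[0,R]}\Big|\sum_{k\ge0}\theta_k(\lambda)P_kg\Big|
\]
is finite on some set of positive $\sigma$-measure. The sums are taken in $L_2(\sigma)$. An elementary test for admissibility should not be expected: for one explicit sequence, admissibility is equivalent to Carleson's theorem for continuous functions (Remark \ref{r:carleson}). For valuations that are \emph{$q$-homogeneous}, that is, $\oZ(\lambda L)=\lambda^q\oZ(L)$ for $\lambda>0$, the classification is completely explicit.

\begin{theorem}\label{t:hom}
Let $q>0$. A map $\oZ\colon\starn\to M(\sn)$ is a weak$^*$ continuous, rotation equivariant, $q$-homogeneous valuation if and only if
\[
\oZ(L)=\Big(\sum_{k\ge0}c_kP_k(\rho_L^q)\Big)\sigma
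\]
for a bounded real sequence $(c_k)$. It is in addition locally determined if and only if $\oZ=c\,\tilde S_q$ with $c\in\R$.
\end{theorem}

\noindent
The dual area measures $\tilde S_q$ of Huang, Lutwak, Yang, and Zhang \cite{HLYZ} and local determination are recalled in Subsection \ref{ss:local}. The last assertion extends \cite[Theorem 1.3]{ILTV} to signed measures. For $q\le0$, continuity at $\{0\}$ leaves only constant valuations.

Several ideas come from Banach space theory and harmonic analysis. Estimates by a power of a measure go back to Pisier's factorization theorem \cite{Pisier}; see also Kalton and Montgomery-Smith \cite{KM}. Their methods, with the Khintchine inequality, would give Theorem \ref{t:pi} with a larger constant. To reach $\pi$, we combine an iterative construction with a variant of Haagerup's estimate for Rademacher sums \cite{Haagerup}. A linear relative of Theorem \ref{t:sharp}(c) is an example of Montgomery-Smith and Saab \cite[Theorem 12]{MS}. Theorem \ref{t:equi} uses a version of Stein's maximal principle \cite{Stein} for continuous functions, which we derive from Theorem \ref{t:pi}.

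Section \ref{s:not} fixes notation and states the known results that we need. Section \ref{s:vec} associates oscillation measures with valuations taking values in a dual Banach space. The control measure is constructed in Section \ref{s:control}, and Theorem \ref{t:main} is proved in Section \ref{s:char}. Theorems \ref{t:equi} and \ref{t:hom} are proved in Section \ref{s:equi}. Section \ref{s:sharp} contains the examples showing optimality. An elementary inequality is verified in Appendix \ref{a:lemma}.

\section{Notation and Preliminaries}\label{s:not}

All subsets of $\sn$ under consideration are Borel, and integrals without a domain are over $\sn$. We write $M(\sn)_+$ for the non-negative measures, $\cB_R$ for the set of Borel functions $\sn\to[0,R]$, and $\cC_R$ for the continuous functions in $\cB_R$. Throughout, $\epsilon_j$ are independent random signs with mean zero.

\subsection{Star bodies and functions}
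A star body is a set of the form $L=\{\lambda s:s\in\sn,\ 0\le\lambda\le\rho_L(s)\}$ with $\rho_L$ in the cone $\cfn$ of non-negative continuous functions. The radial distance of $L$ and $L'$ is $\|\rho_L-\rho_{L'}\|_\infty$. Setting $\oV(\rho_L)=\oZ(L)$, we work with maps on $\cfn$ that satisfy
\[
\oV(f\vee h)+\oV(f\wedge h)=\oV(f)+\oV(h).
\]
Constants are valuations, so \emph{we always assume that $\oV(0)=0$}. If $\oV$ takes values in the dual $X^*$ of a Banach space, weak$^*$ continuity means that $\oV_x=\langle\oV,x\rangle$ is continuous for each $x\in X$.

\subsection{Kernels}
Let $\mu\in M(\sn)_+$. A \emph{$\mu$-kernel} is a $\mu$-strong Carath\'eodory function $K\colon\rp\times\sn\to\R$ such that $K(0,\cdot)=0$ and the oscillation
\[
K^R(s)=\max_{0\le\lambda\le R}K(\lambda,s)-\min_{0\le\lambda\le R}K(\lambda,s)
\]
is $\mu$-integrable for every $R$. We identify kernels that agree for $\mu$-almost every $s$, so we may assume that $K(\cdot,s)$ is continuous for all $s$. Note that
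\[
\max_{\lambda\le R}|K(\lambda,s)|\le K^R(s)\le2\max_{\lambda\le R}|K(\lambda,s)|.
\]
The smallest point $f(s)\in[0,R]$ at which $K(\cdot,s)$ attains its maximum is a Borel function of $s$. Indeed, $f(s)\le t$ exactly when the maxima over $[0,t]$ and $[0,R]$ agree.

\begin{theorem}[{\cite[Theorem 1.1]{TV2}}]\label{t:scalar}
For every continuous valuation $\oW\colon\cfn\to\R$ there are $\mu\in M(\sn)_+$ and a $\mu$-kernel $K$ such that $\oW(f)=\int K(f(s),s)\d\mu(s)$ for all $f\in\cfn$.
\end{theorem}

In \cite{TV2} the integrable bound for $K$ is stated from above. The representation there holds for the unique continuous extension of $\oW$ to bounded Borel functions, whose values at the functions $\lambda\chi_A$ determine the measures $K(\lambda,\cdot)\mu$ once $K(0,\cdot)=0$. Hence the bound from below follows by considering $-\oW$. Conversely, every kernel defines a continuous valuation, by dominated convergence.

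\subsection{Spherical harmonics}
We use \cite{Groemer} as a general reference. The dimension $N_k$ of $\cY_k$ is comparable to $(1+k)^{n-2}$, and the squares of the elements of an orthonormal basis of $\cY_k$ add up to the constant $N_k$. The $\cY_k$ are pairwise inequivalent irreducible representations of $\on$, and their equivariant endomorphisms are scalar. For $\alpha\in\R$, the space $H^\alpha$ consists of the distributions $u$ with
\[
\|u\|_{H^\alpha}^2=\sum_{k\ge0}(1+k)^{2\alpha}\|P_ku\|_2^2<\infty.
\]
The series $\sum_kN_k(1+k)^{-2\alpha}$ converges exactly when $\alpha>(n-1)/2$, and then $H^\alpha$ embeds continuously in $C(\sn)$.

\subsection{Grothendieck's inequality}
There is an absolute constant $\kappa_G$ such that every bounded linear operator $T\colon C(\sn)\to L_1(\mu)$ satisfies
\begin{equation}\label{e:groth}
\int\Big(\sum_i|Tg_i|^2\Big)^{1/2}\d\mu\le\kappa_G\|T\|\,\Big\|\sum_ig_i^2\Big\|_\infty^{1/2}
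\end{equation}
for all finite families $(g_i)$ in $C(\sn)$; see \cite[Theorem 1.f.14]{LT}.

\section{Oscillation measures of vector-valued valuations}\label{s:vec}

Let $\oW$ be a real-valued valuation with a $\mu$-kernel $K$. For $f\in\cB_R$, put $\overline\oW(f)=\int K(f(s),s)\d\mu(s)$. Given $\eta\in M(\sn)_+$, Lusin's theorem provides $f_i\in\cC_R$ with $\eta(\{f_i\ne f\})\to0$. If $\mu\ll\eta$, then
\begin{equation}\label{e:lusin}
\oW(f_i)\to\overline\oW(f).
\end{equation}
Thus $\overline\oW$ is independent of the choice of $(\mu,K)$ and depends linearly on $\oW$. Since $\overline\oW(\lambda\chi_A)=\int_AK(\lambda,s)\d\mu(s)$, the kernel is determined by $\oW$ and $\mu$. Choosing Borel maximizers and minimizers, we see that
\begin{equation}\label{e:osc}
\omega_R(A):=\max_{f,h\in\cB_R}\big(\overline\oW(f\chi_A)-\overline\oW(h\chi_A)\big)=\int_AK^R\d\mu.
\end{equation}
So $\omega_R$ is a finite measure that depends only on $\oW$ and $R$. We call it the \emph{oscillation measure} of $\oW$.

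\begin{lemma}\label{l:ac}
If $\eta\in M(\sn)_+$ and $\omega_R\ll\eta$ for every $R$, then $\oW$ has an $\eta$-kernel.
\end{lemma}

\begin{proof}
Multiplying $K$ by $\mathrm d\mu/\mathrm d(\mu+\eta)$, we may assume that $\eta=u\mu$. The set $\{u=0\}$ is $\omega_R$-null for every $R$, so $K(\cdot,s)=0$ for $\mu$-almost every $s$ in it. Then $K/u$, defined as zero on $\{u=0\}$, is the required kernel.
\end{proof}

Now let $\oV\colon\cfn\to X^*$ be a weak$^*$ continuous valuation. Denote the oscillation measures of $\oV_x$ by $\omega_{R,x}$, and let $D_R$ be the diameter of $\oV(\cC_R)$. Each $\oV_x$ is bounded on $\cC_R$, so $D_R<\infty$ by the uniform boundedness principle, as in \cite[Proposition 3.1]{ILTV}. By \eqref{e:lusin}, the formula $\langle\overline\oV(f),x\rangle=\overline{\oV_x}(f)$ defines $\overline\oV(f)\in X^*$, and
\begin{equation}\label{e:diam}
D_R=\sup_{f,h\in\cB_R}\|\overline\oV(f)-\overline\oV(h)\|=\sup_{\|x\|\le1}\omega_{R,x}(\sn).
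\end{equation}
Moreover, $\overline\oV(f+h)=\overline\oV(f)+\overline\oV(h)$ whenever $fh=0$.

\begin{lemma}\label{l:equiv}
For $\eta\in M(\sn)_+$ and $R>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\|\oV(f)-\oV(h)\|^2\le\eta(\{f\ne h\})$ for all $f,h\in\cC_R$.
\item[(ii)] $\omega_{R,x}(A)^2\le\|x\|^2\eta(A)$ for all $x\in X$ and $A\subset\sn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\oV_x(f)-\oV_x(h)|\le\omega_{R,x}(\{f\ne h\})$, (ii) implies (i). Conversely, assume (i), let $\oV_x$ have a $\mu$-kernel, and let $f,h$ attain the maximum in \eqref{e:osc}. Take Lusin approximations $f_i,h_i$ of $f\chi_A,h\chi_A$ with respect to $\mu+\eta$. Then $\limsup_i\eta(\{f_i\ne h_i\})\le\eta(A)$, and \eqref{e:lusin} gives (ii).
\end{proof}

\begin{lemma}\label{l:build}
Let $x\mapsto K_x$ be a linear map from a dense subspace $X_0$ of $X$ to the $\mu$-kernels. Suppose that for every $R$ there is $C_R$ with $\int K_x^R\d\mu\le C_R\|x\|$ on $X_0$. Then there is a unique weak$^*$ continuous valuation $\oV\colon\cfn\to X^*$ such that $\oV_x$ has the kernel $K_x$ for all $x\in X_0$.
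\end{lemma}

\begin{proof}
For $f\in\cC_R$, the functional $x\mapsto\int K_x(f(s),s)\d\mu(s)$ extends uniquely to an element $\oV(f)\in X^*$ of norm at most $C_R$. For every $x\in X$, the map $\oV_x$ is then a limit of continuous valuations, uniformly on each $\cC_R$.
\end{proof}

\section{Construction of a control measure with the best constant}\label{s:control}

We first prove a domination result for families of measures. It requires two lemmas about the function
\[
w(z)=\frac z{\sqrt{1-z}},\qquad0\le z<1.
\]
The proof of the first follows Haagerup's method \cite{Haagerup}.

\begin{lemma}\label{l:rad}
If $b_1,\dots,b_m\ge0$ and $z_1,\dots,z_m\in(0,1)$ satisfy $\sum_jw(z_j)\le1$, then
\[
\sum_jb_j\sqrt{z_j}\le\sqrt{\frac\pi2}\;\E\Big|\sum_j\epsilon_jb_j\Big|.
\]
\end{lemma}

\begin{proof}
Put $p_j=1/w(z_j)$, so that $\sum_j1/p_j\le1$. The weighted inequality of arithmetic and geometric means gives
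\[
\E\Big|\sum_j\epsilon_jb_j\Big|=\frac2\pi\int_0^\infty\frac{1-\prod_j\cos(b_ju)}{u^2}\d u
\ge\frac2\pi\sum_j\frac{b_j}{p_j}\int_0^\infty\frac{1-|\cos u|^{p_j}}{u^2}\d u.
\]
Using $\sum_{l\in\mathbb Z}(u+l\pi)^{-2}=\sin^{-2}u$ and integrating by parts, we find
\[
\frac1p\int_0^\infty\frac{1-|\cos u|^p}{u^2}\d u=\int_0^{\pi/2}\cos^pu\d u=\sqrt{\frac\pi{2F(p)}},
\]
where $F(p)=2\,\Gamma(\frac p2+1)^2/\Gamma(\frac p2+\frac12)^2$. It remains to show that $F(p_j)\le1/z_j$.

Watson \cite{Watson} observed that, by Gauss's summation formula,
\[
\frac{\Gamma(x+1)^2}{\Gamma(x+\frac12)^2}-x=\sum_{l\ge1}\frac{((-\frac12)_l)^2}{l!\,(x+1)_{l-1}}\qquad(x\ge0),
\]
where $(\cdot)_l$ is the rising factorial. Hence $F(p)-p$ is decreasing on $\rp$. Since $p_j\ge1$, we obtain
\[
F(p_j)\big(F(p_j)-1\big)\le F(p_j)F(p_j-1)=p_j^2=\frac1{z_j}\Big(\frac1{z_j}-1\Big).
\]
As $1/z_j>1$, the claim follows.
\end{proof}

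The second lemma is proved in Appendix \ref{a:lemma}.

\begin{lemma}\label{l:elem}
There is a function $\Omega\colon[0,\frac38]\to\rp$ with the following property. For every $0<\tau\le\frac13$ there are $a\ge0$ and $b\ge\tau$ such that, with $r=1/(1+\tau)$ and $z_\tau=2\tau r^2\in(0,\frac38]$,
\begin{align}
\Omega(z)-\Omega(r^2z)&\ge a\,w(z)+b\,w(r^2z)\qquad(0\le z\le\tfrac38),\label{e:el1}\\
\Omega(z_\tau)+b\,w(z_\tau)&\le a+b.\label{e:el2}
\end{align}
\end{lemma}

\begin{proposition}\label{p:dom}
Let $\mathcal N\subset M(\sn)_+$. Suppose that
\[
\E\Big|\sum_{j=1}^m\epsilon_j\nu_j(B_j)\Big|\le1
\]
whenever $\nu_1,\dots,\nu_m\in\mathcal N$, not necessarily distinct, and $B_1,\dots,B_m$ are pairwise disjoint. Then there is a probability measure $\mu$ such that $\nu(A)^2\le\pi\,\mu(A)$ for all $\nu\in\mathcal N$ and $A\subset\sn$.
\end{proposition}

\begin{proof}
For $\Theta>1$, $\nu\in\mathcal N$, and a closed set $C$ with $\nu(C)>0$, the probability measures $\mu$ with $\pi\Theta^2\mu(C)\ge\nu(C)^2$ form a weak$^*$ compact set. By inner regularity, a measure that lies in all these sets has the required property.

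Suppose there is no such measure. By compactness, there are $\Theta>1$ and a finite set $\mathcal F$ of pairs $(\nu,C)$ such that for every $\eta\in M(\sn)_+$ some pair in $\mathcal F$ satisfies
\begin{equation}\label{e:choice}
\eta(C)\le\tau\,\eta(\sn),\qquad\text{where }\tau=\frac{\nu(C)^2}{\pi\Theta^2}.
\end{equation}
The hypothesis gives $\nu(C)\le1$, so these numbers $\tau$ lie in $[\tau_0,\frac13]$ for some $\tau_0>0$.

We construct a sequence of finite lists of triples $(\nu_j,B_j,z_j)$, where $\nu_j\in\mathcal N$, the $B_j$ are pairwise disjoint, and $0<z_j\le\frac38$. With a list we associate
\[
\eta=\sum_j\sqrt{z_j}\,\nu_j|_{B_j},\qquad\ell=\eta(\sn),\qquad\Lambda=\sum_jw(z_j),\qquad\Phi=\sum_j\Omega(z_j).
\]
The first list is empty. Given a list, choose $(\nu,C)\in\mathcal F$ according to \eqref{e:choice}, and let $r,z_\tau,a,b$ be as in Lemma \ref{l:elem}. The next list consists of the triples $(\nu_j,B_j\setminus C,r^2z_j)$ and the new triple $(\nu,C,z_\tau)$. We mark its quantities by a prime.

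By \eqref{e:choice},
\[
\ell'\ge r(1-\tau)\ell+r\sqrt{2\tau}\,\nu(C)=(1-2\tau r)\,\ell+2\tau r\,\Theta\sqrt{\pi/2}.
\]
Since $\tau_0\le2\tau r\le\frac12$, it follows that $\liminf\ell\ge\Theta\sqrt{\pi/2}$ along the sequence of lists. On the other hand, $w(tz)\le t\,w(z)$ for $0\le t\le1$. So Lemma \ref{l:rad} applies to the numbers $z_j/\max\{\Lambda,1\}$ and $b_j=\nu_j(B_j)$, and gives
\[
\ell^2\le\frac\pi2\max\{\Lambda,1\}.
\]
Therefore $\Lambda\ge\Theta$ from some step on. At every later step, \eqref{e:el1} and \eqref{e:el2} yield
\begin{align*}
\Phi-\Phi'&\ge a\Lambda+b\big(\Lambda'-w(z_\tau)\big)-\Omega(z_\tau)\\
&\ge a(\Lambda-1)+b(\Lambda'-1)\ge\tau_0(\Theta-1).
\end{align*}
This is impossible, because $\Phi\ge0$ at all steps.
\end{proof}

From now on, $X=C(\sn)$.

\begin{proof}[Proof of the inequality in Theorem \ref{t:pi}]
We may assume that $D_R>0$. Let $\|g_j\|_\infty\le1$ and let $B_1,\dots,B_m$ be pairwise disjoint. By \eqref{e:osc}, there are $f_j,h_j\in\cB_R$ vanishing outside $B_j$ such that the measures $\xi_j=\overline\oV(f_j)-\overline\oV(h_j)$ satisfy $\langle\xi_j,g_j\rangle=\omega_{R,g_j}(B_j)$. Changing the sign of $\xi_j$ amounts to exchanging $f_j$ and $h_j$. So every sum $\sum_j\pm\xi_j$ equals $\overline\oV(f)-\overline\oV(h)$ for some $f,h\in\cB_R$, and it has norm at most $D_R$ by \eqref{e:diam}.

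Write $\xi_j=u_j\eta$ with a common $\eta\in M(\sn)_+$. The function $\E|\sum_j\epsilon_jx_j|$ is even and convex in each $x_j$, hence non-decreasing in each $|x_j|$. Thus
\[
\E\Big|\sum_j\epsilon_j\,\omega_{R,g_j}(B_j)\Big|\le\int\E\Big|\sum_j\epsilon_jg_ju_j\Big|\d\eta\le\int\E\Big|\sum_j\epsilon_ju_j\Big|\d\eta\le D_R.
\]
Proposition \ref{p:dom}, applied to $\mathcal N=\{\omega_{R,g}/D_R:\|g\|_\infty\le1\}$, gives a probability measure $\mu_R$ with
\begin{equation}\label{e:control}
\omega_{R,g}(A)^2\le\pi D_R^2\,\|g\|_\infty^2\,\mu_R(A)
\end{equation}
for all $g\in C(\sn)$ and $A\subset\sn$. Lemma \ref{l:equiv} completes the proof.
\end{proof}

The optimality of $\pi$ is proved in Subsection \ref{ss:pi}.

\section{Characterization of signed weak$^*$ continuous valuations}\label{s:char}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\oV\colon\cfn\to M(\sn)$ be a weak$^*$ continuous valuation. Put $\mu=\sum_{m\ge1}2^{-m}\mu_m$ with $\mu_m$ as in \eqref{e:control}, and let $\zeta(R)=(2^m\pi)^{1/2}D_m$ for $m=\lceil R\rceil$. By Lemma \ref{l:ac}, every $\oV_g$ has a $\mu$-kernel $K_g$. By uniqueness, $K_g$ depends linearly on $g$. From \eqref{e:control} we get
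\[
\int_AK_g^R\d\mu\le\zeta(R)\|g\|_\infty\,\mu(A)^{1/2}.
\]
For $A=\{K_g^R>t\}$ the left side is at least $t\mu(A)$, so
\begin{equation}\label{e:weak}
\mu(\{K_g^R>t\})\le\zeta(R)^2\|g\|_\infty^2/t^2.
\end{equation}

We now combine the kernels $K_g$ into a single map. Let $(Y_i)$ be an orthonormal basis of $L_2(\sigma)$ with $Y_i\in\cY_{k_i}$ and $k_1\le k_2\le\cdots$, and put $e_i=(1+k_i)^{-\alpha}Y_i$. Fix $R$, and let $I$ be a finite set of indices $i$ with $k_i\ge m$. Choose $f\in\cB_R$ so that $f(s)$ maximizes $\sum_{i\in I}K_{e_i}(\cdot,s)^2$ on $[0,R]$. By \eqref{e:diam}, the operator $T\colon C(\sn)\to L_1(\mu)$ given by $Tg(s)=K_g(f(s),s)$ has norm at most $D_R$. Apply \eqref{e:groth} to $T$ and $(e_i)_{i\in I}$, and then let $I$ increase. Monotone convergence gives
\begin{equation}\label{e:tail}
\int\sup_{\lambda\le R}\Big(\sum_{k_i\ge m}K_{e_i}(\lambda,s)^2\Big)^{1/2}\d\mu(s)\le\kappa_GD_R\Big(\sum_{k\ge m}\frac{N_k}{(1+k)^{2\alpha}}\Big)^{1/2}.
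\end{equation}
The integrands decrease in $m$, and the right side tends to $0$. Hence, for $s$ outside a $\mu$-null set, the series
\[
U(\lambda,s)=\sum_iK_{Y_i}(\lambda,s)\,Y_i
\]
converges in $H^{-\alpha}$, uniformly for $\lambda$ in bounded sets. Put $U=0$ on the null set. Then $U$ is $\mu$-strong Carath\'eodory and $U(0,\cdot)=0$.

Let $g\in C^\infty(\sn)$ and $g_m=\sum_{k\le m}P_kg$. Then $g_m\to g$ in $H^\alpha$, hence also uniformly. We have $\langle U,g_m\rangle=K_{g_m}$ and
\[
\int(K_g-K_{g_m})^R\d\mu\le D_R\|g-g_m\|_\infty\to0.
\]
Therefore $\langle U,g\rangle=K_g$. This proves \eqref{e:main}, and \eqref{e:quad} follows from \eqref{e:weak}.

Conversely, let $(\mu,U)$ be as in the theorem. Integrating \eqref{e:quad} in $t$ and using $\mu(\sn)=1$, we get $\int U_R^*g\d\mu\le2\zeta(R)\|g\|_\infty$. So Lemma \ref{l:build} applies to the kernels $\langle U,g\rangle$ with $g\in C^\infty(\sn)$, and \eqref{e:main} defines a weak$^*$ continuous valuation. Finally, $U$ is unique because the countably many kernels $\langle U,Y_i\rangle$ are.
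\end{proof}

By \eqref{e:tail} with $m=0$, the representation just constructed also holds as a Bochner integral in $H^{-\alpha}$. Next we determine when measures suffice.

\begin{corollary}\label{c:var}
For a weak$^*$ continuous valuation $\oV\colon\cfn\to M(\sn)$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a representation $(\mu,U)$ in which $U$ takes values in $M(\sn)$ and is bounded in variation norm on $[0,R]\times\sn$ for every $R$.
\item[(ii)] For every $R$, the supremum $v_R$ of $\sum_j\|\oV(f_j)\|$ over all finite families in $\cC_R$ with pairwise disjoint supports is finite.
\end{enumerate}
In this case \eqref{e:main} holds for all $g\in C(\sn)$. If $\oV$ is non-negative, then \textup{(i)} holds with non-negative $U$.
\end{corollary}

\begin{proof}
If (i) holds, then $\|\oV(f)\|\le C_R\,\mu(\{f>0\})$ on $\cC_R$, which gives (ii). Also, by uniform approximation, $\langle U,g\rangle$ is a $\mu$-kernel of $\oV_g$ for every continuous $g$.

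Assume (ii), and take any representation $(\mu,U)$. Let $(g_j)$ be dense, in the norm of $H^\alpha$, in the set of smooth functions with $\|g\|_\infty\le1$. Functions $f_1,\dots,f_m\in\cB_R$ that vanish outside pairwise disjoint sets have Lusin approximations with disjoint supports. Hence $\sum_j|\langle\overline\oV(f_j),g_{i_j}\rangle|\le v_R$ for any indices $i_j$. Partition the sphere according to the index $j\le m$ and the sign for which $\max_{\lambda\le R}\pm\langle U(\lambda,s),g_j\rangle$ is largest, and use Borel maximizers. This gives $\int\max_{j\le m}U_R^*g_j\d\mu\le v_R$.

Thus $G_R=\sup_jU_R^*g_j$ has integral at most $v_R$. If $G_R(s)<\infty$ and $\lambda\le R$, then $U(\lambda,s)$ is a measure of norm at most $G_R(s)$. Let $u$ be the multiple of $1+\sum_m2^{-m}G_m/(1+v_m)$ with $\int u\d\mu=1$. Then $(u\mu,U/u)$, with the kernel set to zero where $u=\infty$, satisfies (i).

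If $\oV$ is non-negative, then $\sum_j\|\oV(f_j)\|=\|\oV(\sum_jf_j)\|\le D_R$, so (ii) holds. For $g\ge0$, \eqref{e:lusin} shows that $\int_A\langle U(\lambda,s),g\rangle\d\mu(s)\ge0$ for all $A$. Using countably many $g$ and $\lambda$, we conclude that $U(\cdot,s)\ge0$ outside a null set, on which we put $U=0$.
\end{proof}

\section{Rotation equivariance, local determination and homogeneity}\label{s:equi}

\subsection{Rotation equivariant valuations}
Let $\oV$ be a weak$^*$ continuous, rotation equivariant valuation. Then $\omega_{R,g}(A)=\omega_{R,\phi g}(\phi A)$ for $\phi\in\on$. Apply \eqref{e:control} to the right side and integrate with respect to the Haar probability measure. Since the mean of $\mu_R(\phi A)$ is $\sigma(A)$, we get
\begin{equation}\label{e:inv}
\omega_{R,g}(A)^2\le\pi D_R^2\,\|g\|_\infty^2\,\sigma(A).
\end{equation}
This yields a maximal principle for continuous functions. The use of random rotations in its proof is taken from Stein \cite{Stein}.

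\begin{proposition}\label{p:stein}
Let $T_1,T_2,\ldots\colon C(\sn)\to L_1(\sigma)$ be bounded linear operators commuting with $\on$, and put $T^*g=\sup_i|T_ig|$. If, for every $g\in C(\sn)$, the function $T^*g$ is finite on a set of positive measure, then there is $C$ such that $\int T^*g\d\sigma\le C\|g\|_\infty$ for all $g$.
\end{proposition}

\begin{proof}
Put $T_0=0$. For $l\in\mathbb N$, consider the $\sigma$-kernels $K_g$ that equal $T_ig$ at $\lambda=i/l$ for $0\le i\le l$, are affine in between, and are constant for $\lambda\ge1$. By Lemma \ref{l:build} they define a weak$^*$ continuous, rotation equivariant valuation. Let $d_l$ be its diameter $D_1$. Since $\max_{i\le l}|T_ig|\le K_g^1\le2T^*g$, it suffices by \eqref{e:diam} to show that $(d_l)$ is bounded.

Suppose it is not. For $d_l>0$, choose $\|g\|_\infty\le1$ with $\int K_g^1\d\sigma\ge\frac34d_l$, and let $A=\{K_g^1>d_l/4\}$. By \eqref{e:inv},
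\[
\tfrac12d_l\le\int_AK_g^1\d\sigma\le d_l\sqrt{\pi\sigma(A)},
\]
so $\sigma(A)\ge1/(4\pi)$. After scaling, we find for all $\varepsilon,t>0$ a function $g$ with
\begin{equation}\label{e:bad}
\|g\|_\infty\le\varepsilon\qquad\text{and}\qquad\sigma(\{T^*g>t\})\ge\frac1{4\pi}.
\end{equation}

For $m\in\mathbb N$, let $\mathcal G_m$ be the set of $h\in C(\sn)$ with $\sigma(\{T^*h>m\})>1-1/m$. It is open, because $h\mapsto\sigma(\{\max_{i\le l}|T_ih|>m\})$ is lower semicontinuous for each $l$. We claim that it is dense.

Let $h\in C(\sn)$ and $\varepsilon>0$. Choose $N$ with $(1-\frac1{4\pi})^N<\frac1{2m}$, and take $g$ as in \eqref{e:bad} for $\varepsilon/N$ and $t=2m^2$. By averaging over $\on^N$, there are $\phi_1,\dots,\phi_N$ such that $B=\bigcup_j\{T^*(\phi_jg)>2m^2\}$ has measure greater than $1-\frac1{2m}$. Put $h'=h+\sum_ju_j\,\phi_jg$, where the $u_j$ are independent and uniform on $[-1,1]$. Then $\|h'-h\|_\infty\le\varepsilon$. For $s\in B$, there are $i,j$ with $|T_i(\phi_jg)(s)|>2m^2$. Conditioning on all variables except $u_j$, we see that $|T_ih'(s)|\le m$ has probability at most $\frac1{2m}$. So the expectation of $\sigma(\{T^*h'\le m\})$ is less than $1/m$, and some $h'$ belongs to $\mathcal G_m$.

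By Baire's theorem there is $h\in\bigcap_m\mathcal G_m$. Then $T^*h=\infty$ almost everywhere, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:equi}]
Let $\oV$ be weak$^*$ continuous and rotation equivariant. By \eqref{e:inv} and Lemma \ref{l:ac}, each $\oV_g$ has a $\sigma$-kernel $K_g$. For $\lambda\le R$, the operator $T_\lambda g=K_g(\lambda,\cdot)$ from $C(\sn)$ to $L_1(\sigma)$ has norm at most $D_R$. It commutes with $\on$, by uniqueness of kernels. Schur's lemma, applied to the restrictions of $P_lT_\lambda$ to $\cY_k$, shows that $T_\lambda$ acts on $\cY_k$ as a scalar $\theta_k(\lambda)$.

For a unit vector $Y\in\cY_k$ we have $\theta_k(\lambda)=\int K_Y(\lambda,s)Y(s)\d\sigma(s)$. So $\theta_k$ is continuous and $\theta_k(0)=0$. The kernels $K_Y(\lambda,s)$ and $\theta_k(\lambda)Y(s)$ agree almost everywhere for rational $\lambda$, hence they coincide. This is the required formula, and it determines $\theta_k$. Applying \eqref{e:groth} to an orthonormal basis of $\cY_k$ gives $|\theta_k(\lambda)|\le\kappa_GD_R$ for $\lambda\le R$. By density of polynomials, $T_\lambda g=\sum_k\theta_k(\lambda)P_kg$ for all continuous $g$. Since $|T_\lambda g|\le K_g^R$ for $\lambda\le R$, the sequence is admissible.

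Conversely, let $(\theta_k)$ be admissible. For a polynomial $g$, put $K_g(\lambda,s)=\sum_k\theta_k(\lambda)P_kg(s)$. Proposition \ref{p:stein}, applied to the operators $\sum_k\theta_k(\lambda)P_k$ with rational $\lambda\le R$, gives $\int K_g^R\d\sigma\le C_R\|g\|_\infty$. Lemma \ref{l:build} provides the valuation. It is rotation equivariant on polynomials, hence on $C(\sn)$.
\end{proof}

\begin{remark}\label{r:carleson}
Define $\theta_k(0)=0$, and let $\theta_k(1/m)$ be $1$ for $1\le m\le k$ and $0$ for $m>k$. Let $\theta_k$ be affine between these points and constant on $[1,\infty)$. Then $\sum_k\theta_k(1/m)P_kg=g-\sum_{k<m}P_kg$. By Proposition \ref{p:stein} and density of polynomials, this sequence is admissible if and only if the spherical harmonic expansion of every continuous function converges almost everywhere. For $n=2$, the existence of the corresponding valuation is thus equivalent to Carleson's theorem \cite{Carleson} for continuous functions.
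\end{remark}

\subsection{Locally determined valuations}\label{ss:local}
A valuation $\oV$ is \emph{locally determined} if $\oV(f)(G)=\oV(h)(G)$ whenever $G$ is open and $f=h$ on $G$. The basic examples are the dual area measures
\[
\tilde S_q(L)(B)=\frac1n\int_B\rho_L^q\d\mathcal H^{n-1},
\]
where $\mathcal H^{n-1}$ is Hausdorff measure. The next result needs no equivariance.

\begin{proposition}\label{p:local}
Let $\oV\colon\cfn\to M(\sn)$ be a weak$^*$ continuous valuation, and let $\mu$ be such that every $\oV_g$ has a $\mu$-kernel $K_g$. Then $\oV$ is locally determined if and only if, for every $f$, the measure $\oV(f)$ has density $s\mapsto K_\uno(f(s),s)$ with respect to $\mu$.
\end{proposition}

\begin{proof}
The condition is clearly sufficient. Let $\oV$ be locally determined, fix $\lambda$, and put $Tg=K_g(\lambda,\cdot)$. We have to show that $Tg=g\,T\uno$.

Suppose that $g$ vanishes on an open set $G$. Since $\oV(f)$ is concentrated on the support of $f$, we have $\oV_g(f)=0$ for all $f$ supported in $G$. For compact $C\subset G$, the function $\lambda\chi_C$ is a bounded pointwise limit of such $f$. Hence $\int_CTg\d\mu=0$, and so $Tg=0$ almost everywhere on $G$.

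Now let $g$ be arbitrary and $\varepsilon>0$. Take disjoint compact sets $C_1,\dots,C_m$ and constants $c_i$ with $|g-c_i|<\varepsilon$ on $C_i$. There is $g'\in C(\sn)$ with $\|g'\|_\infty\le\varepsilon$ that equals $g-c_i$ near $C_i$ for each $i$. By the previous paragraph, $Tg-g\,T\uno=Tg'-g'\,T\uno$ almost everywhere on $C=\bigcup_iC_i$. Hence
\[
\int_C|Tg-g\,T\uno|\d\mu\le2\varepsilon\|T\|.
\]
For fixed $\varepsilon$, we can make $\mu(\sn\setminus C)$ arbitrarily small. Letting $\varepsilon\to0$ afterwards proves the claim.
\end{proof}

If $\oV$ is also rotation equivariant, we can take $\mu=\sigma$ and $K_\uno(\lambda,s)=\theta_0(\lambda)$. So the weak$^*$ continuous, locally determined, rotation equivariant valuations are exactly the maps
\begin{equation}\label{e:orlicz}
\oV(f)=(\theta_0\circ f)\,\sigma
\end{equation}
with $\theta_0\colon\rp\to\R$ continuous and $\theta_0(0)=0$.

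\subsection{Homogeneous valuations}

\begin{proof}[Proof of Theorem \ref{t:hom}]
Homogeneity forces $\oV(0)=0$, so Theorem \ref{t:equi} applies. The valuations $f\mapsto\oV(\lambda f)$ and $\lambda^q\oV$ coincide. Uniqueness of kernels gives $\theta_k(\lambda)=c_k\lambda^q$, where $c_k=\theta_k(1)$ is bounded. Hence $\oV(f)$ and $(\sum_kc_kP_k(f^q))\sigma$ agree on all spherical harmonics, and they are equal. Conversely, if $(c_k)$ is bounded, then $\sum_kc_kP_k$ is a bounded, rotation equivariant operator on $L_2(\sigma)$, and the formula defines a valuation with the stated properties. The last assertion follows from \eqref{e:orlicz}.
\end{proof}

\section{Optimality of the results}\label{s:sharp}

\subsection{The constant $\pi$ and the weak $L_2$ bound}\label{ss:pi}
We regard $(\sn,\sigma)$ as an atomless probability space. Let $r_1,r_2,\ldots$ be independent random signs on it with mean zero, and put $a_i(g)=\int g\,r_i\d\sigma$. Let $\xi_1,\xi_2,\ldots\ge0$ be independent, identically distributed Borel functions with $\sigma(\{\xi_i>t\})\le t^{-2}$ for $t>0$. Let $\gamma_i\colon\rp\to[-\frac12,\frac12]$ be continuous and onto, with support in $(\frac1{i+1},\frac1i)$. For $g\in C(\sn)$, set
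\[
K_g(\lambda,s)=\sum_ia_i(g)\,\gamma_i(\lambda)\,\xi_i(s).
\]
By Bessel's inequality, $\sum_i\sigma(\{|a_i(g)|\xi_i>t\})\le\|g\|_\infty^2/t^2$. Hence $a_i(g)\xi_i\to0$ almost everywhere, so $K_g(\cdot,s)$ is continuous for almost every $s$. Also, for $R\ge1$,
\begin{equation}\label{e:ex}
K_g^R=\sup_i|a_i(g)|\,\xi_i\qquad\text{and}\qquad\int K_g^R\d\sigma\le2\|g\|_\infty.
\end{equation}
By Lemma \ref{l:build}, these kernels define a weak$^*$ continuous valuation. We make two choices of $(\xi_i)$.

\begin{proof}[Proof of the optimality in Theorem \ref{t:pi}]
Let $\xi_i=\chi_{A_i}$ for independent sets $A_i$ of measure $\delta\in(0,1)$. By the strong law of large numbers, after removing one null set from all $A_i$, the averages $\frac1m\sum_{i\le m}\chi_{A_i}$ converge at every point to $\delta$ or to $0$.

Let $\|g\|_\infty\le1$, and list the non-zero coefficients so that $|a_{i_1}(g)|\ge|a_{i_2}(g)|\ge\cdots$. By \eqref{e:ex} and independence,
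\[
\int K_g^1\d\sigma=\sum_j\delta(1-\delta)^{j-1}|a_{i_j}(g)|\le\delta\,\E\Big|\sum_{j\ge1}(1-\delta)^{j-1}\epsilon_j\Big|=:d_\delta.
\]
The inequality holds because the middle sum is the integral of $g$ against $\sum_j\pm\delta(1-\delta)^{j-1}r_{i_j}$. Thus $D_1\le d_\delta$. The last random sum has variance $1/(2\delta-\delta^2)$. So the central limit theorem, together with boundedness in $L_2$ after normalization, gives
\[
\lim_{\delta\to0}\frac{d_\delta^2}\delta=\frac2\pi\cdot\frac12=\frac1\pi.
\]

Suppose that Theorem \ref{t:pi} holds with a constant $c$ in place of $\pi$. The functional $a_i$ has norm one on $C(\sn)$, and $\omega_{1,g}(A_i)\ge|a_i(g)|\delta$. Lemma \ref{l:equiv} therefore yields $\delta^2\le c\,d_\delta^2\,\mu_1(A_i)$ for every $i$. Averaging over $i\le m$ and letting $m\to\infty$, we obtain $\delta^2\le c\,d_\delta^2\,\delta$. As $\delta\to0$, this gives $c\ge\pi$.
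\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}\textup{(c)}]
Let $\xi_i\ge1$ satisfy $\sigma(\{\xi_i>t\})=t^{-2}$ for $t\ge1$, and let $(\mu,U)$ be any representation of the resulting valuation. Choose smooth $g_i$ with $\|g_i\|_\infty\le1$ and $a_i(g_i)\ge\frac12$. Oscillation measures do not depend on the representation, so
\[
2\,(U_1^*g_i)\,\mu\ge\omega_{1,g_i}\ge\tfrac12\,\xi_i\,\sigma.
\]
In particular, $\sigma=u\mu$ for some $u$. Choose $c>0$ such that $A=\{u>4c\}$ has positive $\mu$-measure. On $A$ we have $\mu\ll\sigma$ and $U_1^*g_i\ge c\,\xi_i$ almost everywhere. For $t\ge c$, the strong law of large numbers and dominated convergence give
\[
\sup_i\mu(\{U_1^*g_i>t\})\ge\lim_{m\to\infty}\frac1m\sum_{i\le m}\mu(A\cap\{c\,\xi_i>t\})=\frac{c^2\mu(A)}{t^2}.
\]
Since $\xi_i^2$ is not integrable, $\frac1m\sum_{i\le m}\xi_i^2\to\infty$ almost everywhere. By Fatou's lemma, $\sup_i\int_A(U_1^*g_i)^2\d\mu=\infty$.
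\end{proof}

\subsection{The order of the kernel}

\begin{proof}[Proof of Theorem \ref{t:sharp}\textup{(a)} and \textup{(b)}]
Let $(c_k)$ be bounded with $c_0=1$. The rotation equivariant valuation $\oV(f)=(\sum_kc_kP_kf)\sigma$ has the $\sigma$-kernels $\lambda\langle u_s,g\rangle$ for smooth $g$, where
\[
\langle u_s,g\rangle=\sum_kc_kP_kg(s).
\]
Let $(\mu,U)$ be any representation of $\oV$. Since $\omega_{1,\uno}=\sigma$, we have $\sigma=v\mu$ for some $v$. Uniqueness of kernels, applied to a basis of spherical harmonics, gives $U(1,s)=v(s)u_s$ for $\mu$-almost every $s$. So it suffices to consider $u_s$.

If all $c_k=1$, then $u_s$ is the Dirac measure at $s$, whose squared norm in $H^{-(n-1)/2}$ is $\sum_kN_k(1+k)^{1-n}=\infty$. This proves (a).

For (b), fix $e\in\sn$ and a smooth function $\psi\ne0$ supported in $(0,1)$. Below, $c,C>0$ do not depend on $j$ or on the large integer $N$. For $0\le j<N$, put
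\[
\psi_j(s)=\psi(2N\langle s,e\rangle-j),\qquad\varphi_j=N^{-2}\Delta\psi_j,
\]
where $\Delta$ is the spherical Laplacian. On functions of $x=\langle s,e\rangle$, it acts as $(1-x^2)\partial_x^2-(n-1)x\,\partial_x$. The $\varphi_j$ are supported in disjoint bands within $\{0<x<\frac12\}$, and
\[
\|\psi_j\|_2^2\le C/N,\qquad\|\varphi_j\|_2^2\ge c/N.
\]
Since $P_k\varphi_j=-k(k+n-2)N^{-2}P_k\psi_j$, there is $\delta>0$ such that the degrees $k\ge\delta N$ contribute at least half of $\|\varphi_j\|_2^2$ for all large $N$. The harmonic $P_k\varphi_j$ is zonal with pole $e$, so $P_k\varphi_j(e)^2=N_k\|P_k\varphi_j\|_2^2$. Hence $\sum_kP_k\varphi_j(e)^2\ge cN^{n-3}$, and the Khintchine inequality gives
\[
\E\sum_{j<N}\Big|\sum_k\epsilon_kP_k\varphi_j(e)\Big|\ge cN^{(n-1)/2}.
\]
Consequently, for suitable signs, $g_N=\sum_j\pm\varphi_j$ satisfies
\[
\sum_k|P_kg_N(e)|\ge cN^{(n-1)/2}.
\]
By the uniform boundedness principle on $\ell_\infty$, there is a bounded sequence $(c_k)$ for which
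\[
\sup_N\frac{\log N}{N^{(n-1)/2}}\,|\langle u_e,g_N\rangle|=\infty.
\]
The $g_N$ are uniformly bounded, so we may change $c_0$ to $1$. The derivatives of $g_N$ of order $m$ are $O(N^m)$, and hence $\|g_N\|_{C^\beta}=O(N^\beta)$ for every $\beta\ge0$. Thus $u_e$ is not continuous in the norm of $C^\beta$ for any $\beta<(n-1)/2$. By rotation, the same holds for every $u_s$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:elem}}\label{a:lemma}

Let $\Omega_0(z)=2(1-\sqrt{1-z})$ and
\[
\Omega(z)=\Omega_0(z)+\tfrac1{100}\big(z-\tfrac13\big)_+.
\]
Given $0<\tau\le\frac13$, put $\kappa=1-r^2$, so that $\kappa\le\min\{2\tau,\frac7{16}\}$. With $x_0=1+\tau/2$, define
\[
a=\frac\kappa{1+x_0},\qquad b=\frac{\kappa x_0}{r^2(1+x_0)}=\frac{\tau(2+\tau)^2}{4+\tau}.
\]
Then $a+br^2=\kappa$ and $\tau\le b\le\tau(1+\frac34\tau+\frac1{16}\tau^2)$.

\begin{proof}[Proof of \eqref{e:el1}]
Let $p=\sqrt{1-z}$, $q=\sqrt{1-r^2z}$, and $x=q/p\ge1$. Since $\Omega_0(z)-\Omega_0(r^2z)=2\kappa z/(p+q)$, we have
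\begin{align*}
Q&:=a\,w(z)+b\,w(r^2z)-\Omega_0(z)+\Omega_0(r^2z)\\
&=\frac{\kappa z}q\Big(\frac{x+x_0}{1+x_0}-\frac{2x}{1+x}\Big)
=\frac{\kappa z}q\cdot\frac{(x-1)(x-x_0)}{(1+x)(1+x_0)}.
\end{align*}
Now $x^2=1+\kappa z/(1-z)$ and $x_0^2\ge1+\kappa/2$, so
\[
x^2-x_0^2\le\frac{3\kappa\,(z-\frac13)}{2(1-z)}.
\]
Thus $Q\le0$ for $z\le\frac13$. For $\frac13<z\le\frac38$, we have
\[
\frac zq\le\frac12,\qquad x-1\le\frac{21}{160},\qquad x-x_0\le\frac{21}{40}\Big(z-\frac13\Big).
\]
Since $(1+x)(1+x_0)\ge4$, this gives $Q\le\frac{441}{51200}\kappa(z-\frac13)$. In both cases,
\[
Q\le\tfrac\kappa{100}\big(z-\tfrac13\big)_+\le\tfrac1{100}\Big(\big(z-\tfrac13\big)_+-\big(r^2z-\tfrac13\big)_+\Big),
\]
which is \eqref{e:el1}.
\end{proof}

\begin{proof}[Proof of \eqref{e:el2}]
Let $h=\sqrt{1+\tau^2}$, so that $\sqrt{1-z_\tau}=rh$. Using $a+b=\kappa+b\kappa$, we get
\[
a+b-\Omega_0(z_\tau)-b\,w(z_\tau)=r^2(Q_1-b\,Q_2),
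\]
where
\[
Q_1=2(h-1)(1+\tau)-\tau^2,\qquad Q_2=\frac{2\tau(1+\tau)}h-2\tau-\tau^2.
\]
We have $h\ge1+\frac12\tau^2-\frac18\tau^4$ and $1/h\le1-\frac12\tau^2+\frac38\tau^4$. Together with $\frac34\tau(1+\tau)\le\frac13$, these give
\[
Q_1\ge\tau^3\big(1-\tfrac14\tau-\tfrac14\tau^2\big),\qquad Q_2\le\tau^2\big(1-\tau-\tfrac23\tau^2\big).
\]
The upper bound for $b$ now yields $b\,Q_2\le\tau^3(1-\frac14\tau-\frac{65}{48}\tau^2)$. Hence
\[
a+b-\Omega_0(z_\tau)-b\,w(z_\tau)\ge r^2\tau^5.
\]
If $\tau\le\frac14$, then $z_\tau\le\frac8{25}<\frac13$ and $\Omega(z_\tau)=\Omega_0(z_\tau)$. If $\frac14<\tau\le\frac13$, then
\[
\Omega(z_\tau)-\Omega_0(z_\tau)\le\frac1{2400}<\frac9{16}\cdot4^{-5}\le r^2\tau^5.
\]
This proves \eqref{e:el2}.
\end{proof}

\end{document}
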